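\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Compatible completions beyond dimension two]
{Compatible completions of semi-algebraic sets\\ beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

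\begin{abstract}
Let $S$ be a regular semi-algebraic subset of a non-singular affine real
variety $V$ of any dimension. We show that $V$ has a completion compatible
with $S$ if the boundary of $S$ has simple normal crossings outside a
curve. The singularities along the curve are arbitrary. The completion
cannot always be chosen non-singular, even for $V=\A^3$, but it can if $S$
is convex. Finally, every regular set in $\R^n$ has a neighbourhood with a
non-singular compatible completion on which all polynomials have the same
growth as on the set itself.
\end{abstract}

\maketitle

\section*{Introduction}

How fast a polynomial grows on an unbounded semi-algebraic set is decided
at infinity, and one would like to read off the answer from pole orders.
Let $V$ be a normal affine real variety and $S\subset V(\R)$ a
semi-algebraic set. A normal completion $X$ of $V$ is \emph{compatible
with $S$} if, for each irreducible component $Z$ of $X\setminus V$, the
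set $\ol S\cap Z(\R)$ is empty or Zariski dense in $Z$. The notion is due
to Plaumann and Scheiderer. They showed \cite[Thm.~3.8]{ps1} that the ring
of regular functions bounded on $S$ is then
\begin{equation}\label{bounded}
B_V(S)=\cO(X\setminus Y),
\end{equation}
where $Y$ is the union of the components that miss $\ol S$. The same
completion controls growth in general, and with it the cancellation of
degrees that matters for the moment problem \cite{mn,ps2}.

Compatible completions were constructed in \cite{ps1} for surfaces and for
$S=V(\R)$, and in \cite{ps2} for binomial sets and tentacles. The
existence problem in higher dimensions is left open in \cite{ps2}.
Resolution of singularities does not answer it, because the singular locus
of the boundary of $S$ may run off to infinity, and $V$ itself must not be
blown up. Call $S$ \emph{regular} if it is the closure of its interior. We
prove the following.

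(1) Let $V$ be non-singular of any dimension, and let $S$ be regular. If
the boundary of $S$ has simple normal crossings at the points of $S$
outside a curve, then a compatible completion exists
(Theorem~\ref{main}). On a threefold the hypothesis is automatic. In
contrast to the surface case, $X$ may have to be singular
(Example~\ref{umbrella}).

Here is the idea. Blowing up the curve and then undoing the blow-up inside
$V$ produces a cone point at infinity, through which unwanted divisors
pass. Simply contracting them would require a finite generation statement,
and rings of bounded functions need not be finitely generated
\cite{kr,mn,ps1}. We contract them by a linear system that has a base
curve instead. We then move the base curve until it ends in the interior
of $S$, so that the divisors it creates are of the permitted kind. Two
classical devices enter: the removal of finite base loci by Zariski and
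Fujita \cite{fu}, and Ferrand's doubling of curves \cite{fe}.

(2) Non-singular compatible completions exist if a vector field moves $S$
into itself and off its boundary (Theorem~\ref{flow}). This covers all
convex semi-algebraic sets with interior points, in particular
spectrahedra, whatever their singularities.

(3) For every regular $S\subset\R^n$, the defining inequalities can be
relaxed so that the growth of no polynomial changes and a non-singular
compatible completion exists (Theorem~\ref{thick}). Thus \eqref{bounded},
with $X$ non-singular and $Y$ disjoint from $\ol S$, is available for
every regular set in $\R^n$.

We do not settle the existence problem completely. For non-singular $V$,
what remains are boundaries whose non-normal-crossing locus in $S$ has
dimension at least two. They first occur when $\dim V=4$.

\section{Normal crossings and compatible completions}

\begin{lab}
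Throughout, $V$ is a non-singular irreducible affine $\R$-variety and
$S\subset V(\R)$ is a regular semi-algebraic set. We fix a reduced
hypersurface $H\subset V$ containing the boundary of $S$. On a birational
model $X$ of $V$, we write $\ol S$ for the Euclidean closure of
$S\setminus H$ in $X(\R)$. A prime divisor $Z$ on a normal model is
\emph{$S$-dense} if $\ol S\cap Z(\R)$ is Zariski dense in $Z$. This
depends only on the valuation of $Z$.

All our modifications are isomorphisms over $V\setminus H$. A point of $X$
is an \emph{nc point} if $X$ is non-singular there and the complement of
$V\setminus H$ is a simple normal crossings divisor near it. We use
resolution of singularities in the form that leaves the nc locus unchanged
\cite{sz}, and standard semi-algebraic facts from \cite{bcr}. For toroidal
modifications see \cite{ka}.
\end{lab}

\begin{lem}\label{orthant}
Let $x\in\ol S$ be an nc point. Every divisor that is monomial with
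respect to the normal crossings divisor at $x$ is $S$-dense. This includes
the components through $x$.
\end{lem}

\begin{proof}
In local coordinates, $S$ contains an open orthant. Let $a_i\ge0$ be the
weights of the divisor. The arcs $(c_i\tau^{a_i})_i$, with $c$ in the
orthant, lie in $S$. Their limits for $\tau\to0^+$ fill an open set of
real points of the divisor.
\end{proof}

\begin{lem}\label{resolve}
Let $X$ be a normal completion of $V$, let $\Xi$ be its non-nc locus, and
let $Z\subset X$ be closed and disjoint from $V\setminus H$. Assume that
$(\ol S\cap\Xi)\setminus Z$ is compact. Then there is an ideal with zero
set $Z$ on whose normalized blow-up all points of $\ol S$ over $Z$ are nc
points.
\end{lem}

\begin{proof}
Choose $I\subset I_Z$, with zero set in $\Xi\cup Z$, whose blow-up $\wt X$
consists of nc points and makes $I_Z$ invertible. Near $Z(\R)$, the zeros
of $I$ on $\ol S$ lie in $Z$. By the \L ojasiewicz inequality,
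$|I_Z|^{M-1}\le\mathrm{const}\cdot|I|$ holds there on $\ol S$ for some
$M$. Here $|I|$ is the maximal absolute value of local generators.

Let $X'$ be the normalized blow-up of $I+I_Z^M$. Let $y\in\ol S$ be a
point of $X'$ over $Z$, and let $a$ generate $I+I_Z^M$ at $y$. The
elements of $I_Z^M/a$ tend to zero along $S$, so they vanish at $y$. Hence
$I$ is invertible at $y$, and $X'\dashrightarrow\wt X$ is defined at $y$.
At the image point, the monomial $I_Z^M/I$ is bounded on an orthant and
therefore regular. So the inverse map is defined there too.
\end{proof}

\begin{prop}\label{finish}
Let $U$ be a normal variety containing $V$ as a dense open subset. Assume
that every divisor in $U\setminus V$ that meets $\ol S$ is $S$-dense, and
that the non-nc points of $\ol S\subset U(\R)$ form a compact set. Then
$V$ has an $S$-compatible completion.
\end{prop}

\begin{proof}
By Nagata's theorem $U$ has a normal completion $X$. Apply
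Lemma~\ref{resolve} with $Z=X\setminus U$. The components at infinity are
divisors, since $V$ is affine. If one of them meets $\ol S$, it is
$S$-dense by assumption or by Lemma~\ref{orthant}.
\end{proof}

We can now state the main result. Its proof occupies
Sections~\ref{sec:link}--\ref{sec:proof}.

\begin{thm}\label{main}
Assume that the points of $S$ at which $H$ does not have simple normal
crossings form a set of dimension at most one. Then $V$ has an
$S$-compatible completion.
\end{thm}

The completion constructed below is normal. We do not claim that it is
projective. It cannot be made non-singular in general:

\begin{example}\label{umbrella}
In $\A^3$ with coordinates $x,z,w$, put $y=zw-1$ and
\[
S=\{z\ge1,\ |y|\le\tfrac12,\ zy^2\le x^2\le2zy^2\}.
\]
This regular set contains the curve $(0,z,1/z)$, $z\ge1$. Let $X$ be a
compatible completion, and let $p$ be the limit of the curve for
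$z\to\infty$. By \eqref{bounded}, $y$ is regular at $p$, and $y(p)=0$. So
$zw$ is a unit at $p$, and near $p$ the divisor of $z$ is supported at
infinity. Its components are $S$-dense. The function $x^2/(zy^2)$ takes
values in $[1,2]$ on $S$, so it has order zero along them. Hence $z$ has
even order along each. If $\cO_{X,p}$ were factorial, $z$ would be a unit
times a square, and would have even order along the curve. But this order
is $-1$.
\end{example}

\section{The link of a branch at infinity}\label{sec:link}

\begin{lab}\label{setup}
Assume the hypothesis of Theorem~\ref{main}, and write $\dim V=n+1$. For
$n\le1$ the non-nc locus in $V$ is finite and Proposition~\ref{finish}
applies to $U=V$. So let $n\ge2$, and put $r=n-1$.

Let $C\subset H$ be the Zariski closure of the set in the theorem. Choose
a non-singular projective completion $X_0$ of $V$ in which $\ol C$ meets
$X_0\setminus V$ transversally, at non-singular points of both.
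Lemma~\ref{resolve} gives an ideal $I$ with zero set
$\ol C\cup(X_0\setminus V)$ whose normalized blow-up $X'$ has only nc
points on $\ol S$. Remove from the nc locus of $X'$ the closures of those
strata whose closures miss $\ol S$. We obtain an open set
$U^\circ\supset\ol S$, and by Lemma~\ref{orthant}:
\begin{equation}\label{alldense}
\text{every monomial divisor over $U^\circ$ is $S$-dense.}
\end{equation}

Let $p\in\ol C\setminus V$ be the limit of a half-branch of $C$ contained
in $S$. There are finitely many such points, and we work near one of them.
Choose local parameters $t,x_1,\dots,x_n$ at $p$ with
$X_0\setminus V=\{t=0\}$ and $\ol C=\{x=0\}$. Let $\varphi$ be a local
equation of the closure of $H$. Put $K=\R((t))$, and let $v$ be the
valuation on its algebraic closure with $v(t)=1$. For a tuple, $v$ denotes
the minimum of the values. The locus $t=0$ of a model is called its
\emph{special fibre}.
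\end{lab}

\begin{lab}\label{arc}
Order $K$ by the sign of $t$ on the half-branch, and let $\mathbf R$ be
its real closure. Through $(t,x)$, infinitesimal vectors in $\mathbf R^n$
are $\mathbf R$-points of $V$. Since $S$ is regular, so are its fibres for
small $t$. Curve selection therefore gives a Nash arc in $\mathbf R^n$
from the origin into $S\setminus H$. After renumbering and
reparametrizing, its first coordinate is $\pm\tau^a$. Truncate the arc at
a high order, and substitute $t^{2k}\tau$ for $\tau$ with $k\gg0$.

We obtain a finite extension $L=\R((\pi))\subset\mathbf R$ of $K$ with
$\pi>0$, an integer $c\ge2$, and
\[
\gamma\in t^2\,\R[[\pi]][\tau]^n,\qquad\gamma(0)=0,\qquad
\gamma_1=\pm t^c\tau^a,
\]
such that the lowest term of $\varphi(\gamma(\tau))$ dominates all others
for $v(\tau)=0$. Hence there is $\kappa>c$ with the following property.
\begin{itemize}
\item[($*$)] For $v(\tau)=0$ and $v(\delta)\ge\kappa$, the value
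$v(\varphi(\gamma(\tau)+\delta))$ is finite and constant. If moreover
$0<\tau\in\mathbf R$ and $\delta\in\mathbf R^n$, then
$\gamma(\tau)+\delta$ lies in $S$.
\end{itemize}
\end{lab}

\begin{lab}\label{link}
For large $b$, let $Y_b$ be the open subset of the normalized blow-up of
$(I,t^b)$ on $X'$ where $I/t^b$ is regular. The divisor $E$ of $I/t^b$ on
$Y_b$ has no component in the special fibre. Indeed, no divisor of $X'$ in
$t=0$ survives in $Y_b$, and on the new divisors a local generator of
$I/t^b$ is non-constant.

Fix one large $b_0$ and put $J=I/t^{b_0}$. Then $Y_{b_0}$ is the
normalized blow-up of $J$ on the normalization of
$\Spec\cO_{X_0,p}[J]$. The zero set of $J$ there is the image of $E$,
which is the closure of the branch of $C$. Let $\Lambda$ be the completed
local ring at the point of this closure over $p$, and let
$Y\to\Spec\Lambda$ be the base change of $Y_{b_0}$. Thus $Y$ is normal,
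and $\cL=J\cO_Y$ is ample. The closed fibre $E_0=E\cap\{t=0\}$ has pure
dimension $n-1$. We call it the \emph{link}. Let $E_0^+\subset E_0$ be the
open part lying over $U^\circ$, and let $E_0^-$ be its complement. The set
$E_0^+$ is not empty, since $E_0$ meets $\ol S$.

Completing $\Lambda[1/t]$ along $J$ gives $K[[x]]$, with maximal ideal
$\m$. We regard sections of powers of $\cL$ as elements of $K[[x]]$, and
write $E_K$ for the generic fibre of $E$.
\end{lab}

\begin{lem}\label{sections}
For some $d\ge1$ there are $h_1\in H^0(Y,\cL^d)$ and
$h_2,\dots,h_r\in H^0(Y,\cL^{2d})$ with the following properties.
\begin{itemize}
\item[(a)] They have finitely many common zeros in $E_0$. A zero in
$E_0^-$ lies only on components of $E_0$ that are contained in $E_0^-$.
\item[(b)] They cut $(E_K)_{\rm red}$ transversally, in finitely many
points at which $Y$ and $(E_K)_{\rm red}$ are regular.
\item[(c)] The residue field of each point in (b) contains $L(i)$.
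\end{itemize}
\end{lem}

\begin{proof}
Take a general section of a very ample power of $\cL$ with coefficients in
$\C[[\pi]]$, and let $h_1$ be its norm from $L(i)$ to $K$. Take
$h_2,\dots,h_r$ general. Since $r=\dim E_0$, general reductions have
finitely many common zeros, and these avoid any given closed subset of
smaller dimension. This gives (a). By Bertini's theorem, a small
perturbation achieves (b), with each point lying on exactly one of the
conjugate hypersurfaces that make up $h_1=0$. The stabilizer of the point
in the Galois group fixes this hypersurface, which gives (c).
\end{proof}

Put $g=(h_1^2,h_2,\dots,h_r)$. The zero scheme of these sections of
$\cL^{2d}$ is finite over $\Lambda$. As $\Lambda$ is complete, it is a
disjoint union $\Sigma^+\sqcup\Sigma^-$, where $\Sigma^\pm$ has its closed
points in $E_0^\pm$. Let $\wt Y$ be the blow-up of $Y$ in $\Sigma^-$, with
exceptional divisor $F^-$. The next lemma contracts the unwanted part of
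the link, at the price of the base locus $\Sigma^-$.

\begin{lem}\label{contract}
There are $m\ge1$ and $u_1,\dots,u_s\in H^0(Y,\cL^D)$, where $D=2dm$, such
that:
\begin{itemize}
\item[(a)] The $u_j$ are sections of $I_{\Sigma^-}^{m+1}\cL^D$ and have no
common zero on $E_0^+$.
\item[(b)] The map $\psi=(g_1^m:\dots:g_r^m:u_1:\dots:u_s)$ is a morphism
on $\wt Y$. It has finite fibres on $E_0^+$, and it maps the preimage of
$E_0^-$ into the linear space $\Pi=\{u=0\}\cong\P^{n-2}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\cM=\cL^{2d}(-F^-)$. The $g_j$ generate $\cM$ outside $\Sigma^+$. We
first show that $\cM$ is semi-ample. This is a relative case of the
Zariski--Fujita theorem \cite{fu}.

Blow up $\Sigma^+$ as well, with exceptional divisor $F$, and let $\phi$
be the morphism to $\P^{r-1}_\Lambda$ given by $g$. Write $\cO(m,k)$ for
$\phi^*\cO(m)\otimes\cO(kF)$, so that $\cM$ pulls back to $\cO(1,1)$.
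Along $E_0^+$ the scheme $Y$ is toroidal, hence Cohen--Macaulay. So
$F=\Sigma^+\times\P^{r-1}$, and $\cO(m,k)|_F=\cO(m-k)$. Since $\phi|_F$ is
finite, the maps $R^1\phi_*\cO(0,k-1)\to R^1\phi_*\cO(0,k)$ are
surjective, hence bijective for all $k$ beyond some $k_0$. For $k\le m$,
the maps $H^1(\cO(m,k-1))\to H^1(\cO(m,k))$ are surjective too. For
$m\gg0$ the composite
\[
H^1(\cO(m,k_0))\to H^1(\cO(m,m))\to H^0\bigl(R^1\phi_*\cO(m,m)\bigr)
\]
is bijective, by Serre vanishing. Therefore
$H^1(\cO(m,m-1))\to H^1(\cO(m,m))$ is injective, and the section $1$ of
$\cO_F$ lifts to $\cO(m,m)$. So $\cM^m$ is generated by sections.

Let $\chi\colon\wt Y\to Q$ be the morphism with connected fibres defined
by $\cM$. Consider a curve in the closed fibre on which $\cM$ has degree
zero. It is not contained in $F^-$, where $\cM$ is ample. It does not meet
$\Sigma^+$, for otherwise some $g_j$ would have an isolated zero on it. As
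$\cL$ is ample, its image in $E_0$ must meet $\Sigma^-$. By
Lemma~\ref{sections}(a), this image lies in $E_0^-$. Thus each point of
$E_0^+$ is a whole fibre of $\chi$.

Let $Q^-\subset Q$ be the scheme-theoretic image of the union of $F^-$ and
the preimage of $E_0^-$. It misses $\chi(E_0^+)$. For large and divisible
$m$, let the $u_j$ be the pull-backs of generators of the ideal of $Q^-$,
twisted by the ample sheaf corresponding to $\cM^m$. They are sections of
$\cL^D(-(m+1)F^-)$, which gives (a) for $m$ large. Together with the
$g_j^m$ they generate $\cM^m$, so $\psi$ is $\chi$ followed by a finite
map. This gives (b).
\end{proof}

\section{Moving the base curve into the set}\label{sec:curve}

We now replace $g^m$ and $u$ by polynomials with the same leading forms
along $E$, whose common zeros form a curve that ends in $S$. For a tuple
$f$ in $K[x]$ and an integer $N$, consider the affinoid
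\[
\cA_N=\{x\colon v(x)\ge1,\ v(x_1)\ge c,\ v(f(x))\ge N\}.
\]
Write $\bar x_1$ for the reduction of $x_1/t^c$. We extend $\psi$ and
$\Pi$ by zero coordinates where necessary.

\begin{prop}\label{polys}
There are a tuple $f=(f_1,\dots,f_l)$ in $K[x]$ and $G\in K[x]$ such that:
\begin{itemize}
\item[(a)] $Gf\equiv(g_1^m,\dots,g_r^m,u_1,\dots,u_s,0,\dots,0)$ modulo
$\cL^{D+1}$ along $E_K$.
\item[(b)] $f(0)=0$, and every other zero $\xi$ of $f$ over a real closure
of $K$ satisfies $|\xi_1|\ge|t|^c/2$.
\item[(c)] Let a valuation, trivial on $K$, be centred in the zero set of
$f$. Then the reduction of $(f_1:\dots:f_l)$ lies in $\Pi$, or else the
valuation is centred in $E_K\setminus\Sigma^-$ and the reduction is given
by $\psi$.
\item[(d)] There is a finite set $T$ of closed points of $\A^1_\R$,
containing $0$, such that the following holds for large $N$ divisible by
$2m$. We have $v(x)>1$ on $\cA_N$. The part of $\cA_N$ where
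$\bar x_1\notin T$ is a finite disjoint union of affinoids over fields
$L_j=\R((\pi_j))\subset\mathbf R$. Each has a smooth formal model over
$\R[[\pi_j]]$ whose special fibre is open in $\A^n_\R$. On each,
$v(\varphi)$ is constant and all $L_j$-points lie in $S$.
\end{itemize}
\end{prop}

\begin{proof}
Let first $n=2$. Then $\Sigma^-$ is a divisor. Let $\hat G\in K[[x]]$ be
the $m$-th power of an equation of its image. By Lemma~\ref{contract}, the
entries of $\hat f=(g_1^m,u)/\hat G$ lie in $K[[x]]$ and have no common
zero outside the origin. They all vanish at the origin, since $\psi$ is
not constant on $E_K$. Let $f$ consist of their truncations modulo $\m^M$
and of the monomials of degree $M$, and let $G$ be the truncation of
$\hat G$. For $M$ large, (a) holds and $f\equiv(\hat f,0)$ modulo
$\m\cdot(\hat f)$, which gives (c). The origin is the only zero of $f$. So
(b) holds, and (d) holds with $T=\{0\}$ and an empty union. The same
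argument, with $G=1$, works for any $n$ if $\Sigma^-$ misses $E_K$. From
now on let $n\ge3$ and $G=1$.

\smallskip\emph{Step 1: the curve.}
Let $P_j$ be the points of $\Sigma^-\cap E_K$. By
Lemma~\ref{sections}(c), their residue fields are $K_j=L_j(i)$, where
$L_j=\R((\pi_j))$ and $\pi_j>0$ is a root of $\pi$. The curve $h=0$ has
one smooth branch through $P_j$. Parametrize it by
$\beta_j\in K_j[[\tau]]^n$. The map
$\beta^*\colon K[[x]]\to\prod_jK_j[[\tau]]$ has finite-dimensional
cokernel. So for some $M$, all multiples of $\tau^M$ lie in
$\beta^*(J^{D+1})$.

Let $\Gamma$ be the disjoint union of the lines $\Spec L_j[y]$, viewed as
a curve over $K$. Identify $P_j$ with the point $y^2+1=0$. Define
$\nu\colon\Gamma\to\A^n_K$ on the $j$-th line by
\[
\nu(y)=\gamma\bigl((y^2+1)^{M+1}\bigr)+\delta_j(y)+(y^2+1)^M(a_j+b_jy).
\]
Here $\delta_j\in L_j[y]^n$ is the vector of degree less than $2M$
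congruent to $\beta_j(\epsilon(y-i))$ modulo $(y-i)^M$. We take for
$\epsilon$ so high a power of $t$ that all coefficients of $\delta_j$ have
value at least $\kappa$. The vectors $a_j,b_j\in L_j^n$ are general
subject to $v(a_j),v(b_j)\ge\kappa$.

Away from the $P_j$, varying $a_j,b_j$ and their conjugates changes the
values of $\nu$ at any two geometric points independently. It also changes
the value and the derivative at one point independently. Since $n\ge3$, a
dimension count shows that $\nu$ embeds $\Gamma\setminus\{P_j\}$ into
$\A^n\setminus\{0\}$. The first coordinate of $\nu$ is
$\pm t^c(y^2+1)^{a(M+1)}$ plus a polynomial of lower degree whose
coefficients have value greater than $c$. Hence $\nu$ is finite,
$|\nu_1(y)|\ge|t|^c/2$ for real $y$, and $v(\nu_1(y))\ge c$ holds exactly
when $v(y)\ge0$. In the latter case $v(\nu(y))\ge2$.

With $\tau=\epsilon(y-i)$ we have $\nu\equiv\beta$ modulo $\tau^M$. So
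$\nu^*=\beta^*\circ\alpha$ for an automorphism $\alpha$ of $K[[x]]$
congruent to the identity modulo $J^{D+1}$. It preserves $J$, so it lifts
to the normalized blow-up. Replace $h,g,u$ by their images under
$\alpha^{-1}$. This changes nothing modulo $J^{D+1}$.

Let $Y_K$ be the normalized blow-up of $\A^n_K$ in the ideal, primary to
the origin, that corresponds to $J$. Now $\Gamma$ is a closed curve in the
smooth locus of $Y_K$. Formally at $P_j$ it is cut out by $h$, and the
vanishing condition of Lemma~\ref{contract}(a) holds there.

\smallskip\emph{Step 2: equations along the curve.}
We want $g$ to have no further branch of zeros crossing $\Gamma$. For the
reduced curve this is obstructed by a determinant. The square in
$g_1=h_1^2$ removes the obstruction, as in \cite{fe}.

Let $R$ be the coordinate ring of the affine scheme defined by
$I_\Gamma^{2m+2}$ in $Y_K$. Choose $M'>D$ with
$H^1(Y_K,I_\Gamma^{2m+2}\cL^{M'})=0$. In this step, congruences are modulo
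$J^{M'}$. The ring $R/J^{M'}R$ is Artinian. So matrices of determinant one
over it are products of elementary matrices, and they lift to $R$.

Vector bundles on $\Gamma$ are trivial. Choose a generator $e$ of $\cL$
over $R$, and generators $z_1,\dots,z_r$ of the ideal of $\Gamma$ in $R$.
Formally at the $P_j$, put $\eta_1=h_1/e^d$ and $\eta_k=h_k/e^{2d}$ for
$k\ge2$. Then $\eta=\Theta_0z$ for a matrix $\Theta_0$ whose determinant
$\lambda$ is a unit. The matrix
$\diag(\lambda,\lambda^{-2},1,\dots,1)\Theta_0$ has determinant one.
Lifting it gives generators $w_1,\dots,w_r$ of the ideal of $\Gamma$ with
\[
w\equiv(\lambda\eta_1,\ \lambda^{-2}\eta_2,\ \eta_3,\dots,\eta_r).
\]
Next lift $\diag(\lambda^2,\lambda^{-2})$ to $\Theta\in\mathrm{SL}_2(R)$,
and define $G_1,\dots,G_r\in R$ by
\[
\binom{w_1^2}{w_2}=\Theta\binom{G_1}{G_2},\qquad G_k=w_k\quad(k\ge3).
\]
Then $e^{2d}G_k\equiv g_k$. The $G_k$ generate the ideal
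$I'=(w_1^2,w_2,\dots,w_r)$, which we regard as an ideal sheaf on $Y_K$
containing $I_\Gamma^2$.

Let $(\ell_1,\ell_2)$ be the first row of $\Theta$, restricted to
$\Gamma$. We may multiply $\Theta$ on the right by elementary matrices
congruent to $1$. In this way we first make $\ell_2\ne0$ on each line, and
then add a large multiple of $\ell_2$ to $\ell_1$. So we may assume, for
the Gauss valuation on each $L_j[y]$, that
\begin{equation}\label{parity}
v(\ell_1)<v(\ell_2)\quad\text{and}\quad v(\ell_1)\in2v(L_j^*).
\end{equation}

By Lemma~\ref{contract}(a), each $u_k$ is congruent to an element of
$e^DI'^{\,m+1}$. By the choice of $M'$, sections of $\cL^{M'}$ over $R$
lift to $Y_K$, that is, to polynomials. Hence there are polynomials
$g'_k\equiv g_k$ and $u'_k\equiv u_k$ modulo $\cL^{M'}$ such that $g'_k$
restricts to $e^{2d}G_k$, and $u'_k$ is a section of $I'^{\,m+1}\cL^D$. By
Nakayama's lemma the $g'_k$ generate $I'\cL^{2d}$ near $\Gamma$.

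Let $f$ consist of the $(g_k')^m$, the $u'_k$, and generators of a high
power of the ideal of $\nu(\Gamma)$. The power is taken so high that these
generators are sections of $I'^{\,m+1}\cL^{D+1}$. Then (a) holds. The zero
set of $f$ is $\nu(\Gamma)$, which gives (b). For a valuation centred on
$\Gamma$, the minimal value of the entries of $f$ is attained only among
the $(g'_k)^m$. On $E_K\setminus\Gamma$ the entries generate $\cL^D$.
This gives (c).

\smallskip\emph{Step 3: the end of the curve.}
The $\cA_N$ form a basis of neighbourhoods of
$\nu(\{v(y)\ge0\})$ in the affinoid $\{v(x)\ge1,\ v(x_1)\ge c\}$. So
$v(x)>1$ on $\cA_N$ for large $N$. Choose $T\ni0$ such that $v(\ell_1)$ is
constant on the affinoid $\Gamma_j^\circ=\{v(y)\ge0,\ \bar x_1\notin T\}$
in the $j$-th line. On $\Gamma_j^\circ$ we have $v(y^2+1)=0$.

Let $w$ be a lift of $e^dw_1$. Since $G_2\equiv\ell_1w_2$ modulo
$I_\Gamma^2$, the functions $w,g'_2,\dots,g'_r$ form a basis of the
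conormal bundle of $\Gamma_j^\circ$. By Kiehl's tubular neighbourhood
theorem \cite[Thm.~1.18]{ki}, a neighbourhood of $\Gamma_j^\circ$ is the
product of $\Gamma_j^\circ$ with a polydisc having these functions as
coordinates. On it,
\[
w^2\equiv\ell_1g'_1+\ell_2g'_2\pmod{I_\Gamma I'},
\]
and the entries of $f$ other than the $(g'_k)^m$ lie in $(g')^{m+1}$. For
large $N$, the part of $\cA_N$ in this neighbourhood is therefore given by
\[
v(g'_k)\ge N/m\quad(k\ge2),\qquad 2v(w)\ge v(\ell_1)+N/m.
\]
By \eqref{parity}, these bounds on the coordinates lie in $v(L_j^*)$ when
$2m$ divides $N$. So this part is the product of $\Gamma_j^\circ$ with a
unit polydisc over $L_j$. Its points have the form
$\gamma((y^2+1)^{M+1})+\delta$ with $v(\delta)\ge\kappa$. Now ($*$) in
\ref{arc} completes the proof of (d).
\end{proof}

\section{Construction of the completion}\label{sec:proof}

\begin{lab}
Choose $k\ge0$ with $t^kf$ in $\R[[t]][x]$, and let $N$ be large and
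divisible by $2m$. The ideal
\[
t^k\,(t^N,\ t^{N-c}x_1,\ f)+(t,x)^{N+k}
\]
of $\R[[t,x]]$ is primary to the maximal ideal. It therefore comes from an
ideal on $X_0$ supported at $p$. In the normalized blow-up of this ideal,
take the chart on which $t^{N+k}$ generates. Its formal completion along
the special fibre is given by the ring of power-bounded functions on
$\cA_N$. Remove the part of the special fibre where
$\bar x_1\in T\setminus\{0\}$, and let $U_p$ be the union of what remains
with $V$.

By Proposition~\ref{polys}(d), the points of $U_p\setminus V$ with
$\bar x_1\ne0$ are nc points. The real ones among them are limits of
$L_j$-points of $S$, so they lie in $\ol S$. Hence:
\begin{equation}\label{far}
\text{every component of $U_p\setminus V$ on which $\bar x_1\not\equiv0$
is $S$-dense.}
\end{equation}
\end{lab}

\begin{lab}\label{cone}
We compare the rest of $U_p$ with a toroidal model. Let $\ff$ be the
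fractional ideal generated by $f$. The difference of the two sides in
Proposition~\ref{polys}(a) becomes a section of $\cL^{D+1}$ on $Y$ after
multiplication by some power $t^{k'}$. Fix $b>b_0+k'$, and let
$\Omega\subset Y_b$ be the part over $U^\circ$. The special fibre of
$\Omega$ maps into $E_0^+$, and $J\subset t^{k'+1}\cO_\Omega$.

So $Gf$ generates $\cL^D$ along the special fibre of $\Omega$. It follows
that $\ff$ is an invertible monomial ideal there, which vanishes along $E$
and is supported on $E\cup\{t=0\}$. Moreover $(f_1:\dots:f_l)$ agrees with
$\psi$ on the special fibre. Let $\cC$ be the open subset of the
normalized blow-up of $(\ff,t^N)$ on $\Omega$ where $\ff/t^N$ is regular.
It is toroidal over $U^\circ$. For $N$ large, its special fibre lies over
$E$, and $x/t^c$ and $I/t^{b+1}$ are regular on $\cC$ and vanish on its
special fibre.
\end{lab}

\begin{lem}\label{cap}
For large $N$ the following hold.
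\begin{itemize}
\item[(a)] The birational map $\cC\to U_p$ is a morphism, and an open
immersion on $\cC\setminus E$.
\item[(b)] Every component of $U_p\setminus V$ is $S$-dense.
\item[(c)] Every point of $\ol S$ in $U_p\setminus V$ with $\bar x_1=0$ is
the image of a point of $\ol S$ in $\cC$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The functions $x/t^c$ and $f/t^N$ are regular on $\cC$. Let $a$ be a
local generator of $\ff$, and put $z=a/t^N$. Locally, the special fibre of
$\cC$ is finite over its image in $E_0^+\times\A^1_z$, and on it
$f/t^N=z\cdot(f/a)$. Since $\psi$ has finite fibres on $E_0^+$, the
morphism is quasi-finite where $z\ne0$. Apply Zariski's main theorem.

(b) By \eqref{far} we need only consider a component on which
$\bar x_1=0$. Let $\mu$ be its valuation. As $\mu(x/t)>0$, the residue
field of $\mu$ is algebraic over the field generated by the reductions of
$f/t^N$. So the reduction of $(f_1:\dots:f_l)$ has transcendence degree at
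least $n-1$. In particular it does not lie in $\Pi$.

Let $Y'$ be the normalized blow-up of $\Spec\R[[t,x]]$ in
$I\cdot(I,t^b)\cdot t^k\ff$. It does not depend on $N$, and $f$ defines a
morphism from $Y'$ to projective space. Since $\mu(\ff)\ge N\mu(t)$ and
$N$ is large, the centre $\zeta$ of $\mu$ on $Y'$ lies on a component $F$
of the divisor of $\ff$ that is not in the special fibre. The image of $F$
is not contained in $\Pi$. By Proposition~\ref{polys}(c), the generic
point of $F$ lies over $E_K\setminus\Sigma^-$, and $f$ is given by $\psi$
there.

Choose a valuation of the function field of $F$ centred at $\zeta$. If
$\zeta$ lay over $E_0^-$, so would the centre of this valuation on
$\wt Y$. Then $\zeta$ would map into $\Pi$ by Lemma~\ref{contract}(b),
which is false. So $\zeta$ lies over $E_0^+$, and $\mu$ is centred on
$\Omega$. Since $\mu(\ff)=N\mu(t)$, it is centred on $\cC\setminus E$. By
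(a) it is a divisor of the special fibre of $\cC$, and it is $S$-dense by
\eqref{alldense}.

(c) The point is the limit of an arc in $S\setminus H$. The arc gives a
point $\xi$ over a real closure of $K$, with $v(\xi)\ge1$, $v(\xi_1)>c$
and $v(f(\xi))\ge N$. By Proposition~\ref{polys}(b), $\sum f_j^2$ has a
positive lower bound on the closed and bounded set
\[
\{|t|^b\le\|x\|\le1,\ |x_1|\le|t|^c/3\}.
\]
For large $N$ this forces $\|\xi\|<|t|^b$. Since $I\subset(x)$, the arc
has a limit in $Y_b$. This limit lies over $\ol S$, hence in $\Omega$. As
$v(f(\xi))\ge N$, the arc has a limit in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Carry out the construction for each of the points $p$ in \ref{setup}. Over
each of them, blow up $U^\circ$ in $(I,t^b)$, $(I,t^{b+1})$ and
$(\ff,t^N)$, and normalize. These modifications are toroidal and have
centres over $p$. The result contains each $\cC$ as an open subset. Let
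$T_p$ be the closed set of points over $p$ at which $I/t^{b+1}$ is regular
and vanishes. It lies over $\Omega$ and contains the special fibre of
$\cC$.

Resolve the complement of the $T_p$ by star subdivisions at rays in the
relative interiors of its singular cones. On such a ray over $p$, the
order of $t$ is positive, and the order of $I$ is at most $b+1$ times that
of $t$. So the ray lies in no cone of $\cC$, and $\cC$ is not changed. We
obtain a proper toroidal modification $U^\sharp\to U^\circ$. Keep the name
$T_p$ for the preimage of $T_p$, and let $\Omega^\sharp$ be the preimage
of $\Omega$. The sets $\ol S\cap T_p$ are compact, and all points of
$U^\sharp$ outside the $T_p$ are nc points.

Consider the valuations centred on $U_p\setminus V$ but not on
$\cC\setminus E$. Let $Z_p\subset U^\sharp$ be the closure of the set of
their centres. A valuation centred on both $U_p\setminus V$ and
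$\Omega^\sharp$ is non-negative on $\ff/t^N$, so it is centred on $\cC$.
Therefore $Z_p\cap\Omega^\sharp\subset E$. Remove from $U^\sharp$ the
$Z_p$ and the closure of the preimage of $C$, and call the result $U'$.

Glue $V$, $U'$ and the $U_p$ along the open sets on which they are
isomorphic. A valuation centred on two of these varieties is centred on
$V$ or on some $\cC\setminus E$, where they agree by
Lemma~\ref{cap}(a). So the result $U$ is separated. It is a normal variety
containing $V$. All divisors in $U\setminus V$ are $S$-dense, by
\eqref{alldense} and Lemma~\ref{cap}(b).

Since $\Omega^\sharp\setminus E\subset U'$, Lemma~\ref{cap}(a) gives a
morphism $\Omega^\sharp\to U$. By Lemma~\ref{cap}(c), every non-nc point
of $\ol S$ in $U$ lies in $S\cap C$ or in the image of one of the compact
sets $\ol S\cap T_p$. The set $S\cap C$ is relatively compact in $U(\R)$,
because its unbounded half-branches have limits in the $U_p$. So the
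non-nc points of $\ol S$ form a compact set, and
Proposition~\ref{finish} applies.
\end{proof}

\section{Non-singular completions}

Example~\ref{umbrella} shows that non-singular compatible completions
require an additional hypothesis. We give one that does not restrict the
size of the singular locus. The proof principalizes an ideal of iterated
derivatives, a device familiar from resolution along foliations
(see \cite{be}).

\begin{thm}\label{flow}
Let $\xi$ be a regular vector field on $V$ whose flow in positive time
preserves $S$. Let $F\in\R[V]$ vanish on the boundary of $S$, and assume
that $F$ vanishes identically on no trajectory through a point of $S$.
Then $V$ has a non-singular projective $S$-compatible completion.
\end{thm}

\begin{proof}
Embed $V$ in affine space, and put $t=(1+\|x\|^2)^{-1}$. Choose a
non-singular projective completion $X_0$, with simple normal crossings
boundary $Z$, on which $t$ is a morphism to $\P^1$. For large $k$, on a
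Zariski neighbourhood of $X_0(\R)$, the function $F'=t^kF$ is regular, and
$\xi'=t^k\xi$ is regular and tangent to $Z$. Let $\mathfrak a$ be the
ideal generated there by $F',\xi'F',\xi'^2F',\dots$. It is invariant under
$\xi'$ and has no zero on $S$.

For large $M$, extend the invariant ideal $\mathfrak a+I_Z^M$ to an ideal
on $X_0$ with zeros in $Z$. Let $X\to X_0$ be its canonical
principalization \cite{bm}. This construction commutes with local analytic
isomorphisms, so the flow of $\xi'$ lifts to $X(\R)$. The lifted flow
preserves every boundary component, and in positive time it preserves
$\ol S$.

Let $y\in\ol S$ lie on a boundary component $Z'$. As in the proof of
Lemma~\ref{resolve}, $\mathfrak a$ is invertible at $y$, with a generator
$a$. Write $F'=aF''$. Since $\xi'a\in(a)$, the derivatives $\xi'^jF''$
generate the unit ideal at $y$. So the flow moves $y$ to a nearby point of
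$\ol S\cap Z'(\R)$ at which $F''\ne0$. This point is not on the closure of
$\{F=0\}$, so $Z'$ is $S$-dense by Lemma~\ref{orthant}.
\end{proof}

\begin{cor}
Every convex semi-algebraic set in $\R^n$ with non-empty interior has a
non-singular projective compatible completion.
\end{cor}

\begin{proof}
We may assume that $S$ is closed. Let $F\ne0$ vanish on its boundary,
choose an interior point $z$ with $F(z)\ne0$, and take
$\xi=\sum_i(z_i-x_i)\partial_i$.
\end{proof}

Our last result needs no hypothesis beyond regularity. It rests on a
valuative form of Markov's inequality for sets with cusps
(cf.~\cite{pp}). Put $\rho=1+\|x\|^2$.

\begin{thm}\label{thick}
Let $S\subset\R^n$ be regular, written as a finite union of non-empty sets
$S_i=\{x\colon g_{ij}(x)\ge0\text{ for all }j\}$. For large $N$ and
general $\epsilon_{ij}\in(0,1)$, let
\[
S^+=\bigcup\nolimits_i\{x\colon g_{ij}(x)\ge-\epsilon_{ij}\,\rho(x)^{-N}
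\text{ for all }j\}.
\]
\begin{itemize}
\item[(a)] For $f\in\R[x]$ and $k\ge0$, the function $f/\rho^k$ is bounded
on $S$ if and only if it is bounded on $S^+$.
\item[(b)] There is a non-singular projective $S^+$-compatible completion
$X$ of $\A^n$. If $Y$ is the union of its boundary components that miss
the closure of $S^+$, then $Y$ misses $\ol S$, and
$B_{\A^n}(S)=\cO(X\setminus Y)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Resolve the union of $H$, the quadric $\rho=0$ and the hyperplane at
infinity in $\P^n$, now allowing centres in $\A^n$. Let
$\mu_1,\dots,\mu_q$ be the valuations of those divisors over infinity that
meet $\ol S$. They are $S$-dense by Lemma~\ref{orthant}, and $\ol S$ is
compact. So $f/\rho^k$ is bounded on $S$ if and only if
$\mu_j(f)\ge k\mu_j(\rho)$ for all $j$.

We have $\mu_j(\rho)<0$. So there is $c\ge1$ such that all the vector
fields $\rho^{-c}\partial_i$ are regular and tangent to these divisors at
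their generic points. Then $\mu_j(\partial_if)\ge\mu_j(f)+c\mu_j(\rho)$
for all $f$. Hence, if $f/\rho^k$ is bounded on $S$, so is every
$\partial^\alpha f/\rho^{k+c|\alpha|}$. By Taylor's formula, $f/\rho^k$ is
then bounded on
\[
\{x+\rho(x)^{-c}y\colon x\in S,\ \|y\|\le1\}.
\]
By the H\"ormander--\L ojasiewicz inequality, this set contains $S^+$
outside a compact set once $N$ is large.

(b) By Sard's theorem, the hypersurfaces $\rho^Ng_{ij}+\epsilon_{ij}=0$
are non-singular and transversal at all real points. So $S^+$ is regular,
and Lemma~\ref{resolve} applies to $\P^n$ with $Z$ the hyperplane at
infinity. The resulting completion is compatible by Lemma~\ref{orthant},
and it is non-singular along the closure of $S^+$. Resolving its remaining
singularities does not affect this. The last assertion follows from (a)
and \eqref{bounded}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} A.~Belotto da Silva, Global resolution of singularities
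subordinated to a 1-dimensional foliation, \emph{J. Algebra} 447 (2016).

\bibitem{bm} E.~Bierstone and P.~Milman, Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant,
\emph{Invent. Math.} 128 (1997).

\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.

\bibitem{fe} D.~Ferrand, Courbes gauches et fibr\'es de rang 2,
\emph{C. R. Acad. Sci. Paris} 281 (1975).

\bibitem{fu} T.~Fujita, Semipositive line bundles, \emph{J. Fac. Sci.
Univ. Tokyo} 30 (1983).

\bibitem{ka} K.~Kato, Toric singularities, \emph{Amer. J. Math.} 116
(1994).

\bibitem{ki} R.~Kiehl, Die de Rham Kohomologie algebraischer
Mannigfaltigkeiten \"uber einem bewerteten K\"orper, \emph{Publ. Math.
IH\'ES} 33 (1967).

\bibitem{kr} S.~Krug, Geometric interpretations of a counterexample to
Hilbert's 14th problem, and rings of bounded polynomials on semialgebraic
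sets, arXiv:1105.2029.

\bibitem{mn} P.~Mondal and T.~Netzer, How fast do polynomials grow on
semialgebraic sets?, \emph{J. Algebra} 413 (2014), 320--344.

\bibitem{pp} W.~Paw\l ucki and W.~Ple\'sniak, Markov's inequality and
$C^\infty$ functions on sets with polynomial cusps, \emph{Math. Ann.} 275
(1986).

\bibitem{ps1} D.~Plaumann and C.~Scheiderer, The ring of bounded
polynomials on a semi-algebraic set, \emph{Trans. Amer. Math. Soc.} 364
(2012), 4663--4682.

\bibitem{ps2} D.~Plaumann and C.~Scheiderer, Toric completions and bounded
functions on real algebraic varieties, arXiv:1507.03034.

\bibitem{sz} E.~Szab\'o, Divisorial log terminal singularities,
\emph{J. Math. Sci. Univ. Tokyo} 1 (1994).

\end{thebibliography}

\end{document}
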